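\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\items}{\mathcal{M}}

\begin{document}

\title{On best of both worlds allocations of chores\\ with arbitrary entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lotteries that allocate indivisible chores to agents with additive costs and arbitrary entitlements. Ex-ante, each agent should bear at most her proportional share. Ex-post, she should bear at most $\rho$ times her anyprice share (APS). The ratio $\rho=2$ is easy to obtain, and Feige and Huang (2022) asked whether any smaller ratio is possible. We show that $\rho=1.999$ is always possible and that no ratio below $\frac32$ is. If every entitlement is held by at least six agents, the optimal ratio is exactly $\frac32$. For lotteries over picking sequences that are chosen without knowledge of the costs, the optimal ratio is exactly~2. In both models, arbitrary entitlements are thus strictly harder than equal ones.

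We also show that with equal entitlements, ex-ante proportionality keeps the ratio to the maximin share bounded away from~1 for every $n\ge3$. Without the ex-ante requirement, this ratio is known to tend to~1 as $n$ grows.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible chores is to be partitioned among $n$ agents. Agent $i$ has a nonnegative additive cost function $c_i$ and an entitlement (or responsibility) $b_i>0$, where $\sum_i b_i=1$. There are no payments. An allocation $(A_1,\ldots,A_n)$ is a partition of $\items$ in which agent $i$ receives $A_i$, and a \emph{lottery} is a distribution over allocations.

A lottery can be fair in expectation although each of its outcomes is very unfair. For example, it may give all chores to agent $i$ with probability $b_i$. A \emph{best of both worlds} (BoBW) result supplies one lottery that is fair both in expectation and in every outcome.

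When entitlements are equal, an ex-ante guarantee can often be added to an ex-post one by permuting the agents at random. When they are not, the two goals pull in different directions. A natural way to obtain good ex-post guarantees is to hand the worst chores to the agents of smallest entitlement, since the ex-post share of such an agent is at least the cost of her worst chore. Her proportional share, however, may be a tiny fraction of that cost. We study how much this conflict costs.

\subsection{Fairness notions}

The \emph{proportional share} of agent $i$ is $P_i=b_i\,c_i(\items)$. The ex-post benchmark is the anyprice share of Babaioff, Ezra and Feige~\cite{APS}:
$$APS_i=\max_p\ \min\{c_i(S)\ :\ S\subseteq\items,\ p(S)\ge b_i\},$$
where $p$ ranges over nonnegative prices of total~1. By averaging, $APS_i\le z$ whenever some distribution over bundles of cost at most $z$ contains each chore with probability $b_i$.

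For equal entitlements we also consider the maximin share $MMS_i$~\cite{Budish}. It is the minimum, over partitions of $\items$ into $n$ bundles, of the largest cost of a bundle. It satisfies $MMS_i\ge APS_i$.

\begin{definition}
A lottery is \emph{ex-ante proportional} if $\mathbb{E}[c_i(A_i)]\le P_i$ for every $i$. It is a \emph{$\rho$-lottery} if, in addition, every allocation in its support satisfies $c_i(A_i)\le\rho\cdot APS_i$ for every $i$.
\end{definition}

A \emph{picking sequence} lists which agent picks in each of $m$ rounds. We assume that an agent picks a cheapest remaining chore in each of her rounds.

\subsection{Our results}

Feige and Huang~\cite{FH} observed that 2-lotteries always exist, and left open whether the ratio~2 can be improved for arbitrary entitlements. Our first theorem answers their question.

\begin{theorem}\label{thm:general}
Every instance with additive costs and arbitrary entitlements has a $1.999$-lottery.
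\end{theorem}

The ratio cannot be brought below $\frac32$, even if there are only two different entitlements.

\begin{theorem}\label{thm:lower}
For all $N\ge2$ and $K\ge1$, there is an instance with $N$ agents of one entitlement and $K$ agents of another that has no $\rho$-lottery for any $\rho<\frac32$. The instance does have an allocation in which no agent exceeds her APS.
\end{theorem}

This bound is tight when agents come in classes of moderate size. The number of classes and the ratios between their entitlements are unrestricted.

\begin{theorem}\label{thm:shared}
If every entitlement that occurs is held by at least $k$ agents, then there is a $\rho$-lottery with $\rho=\max\{\frac32,\frac43+\frac1k\}$. Consequently, for every $k\ge6$ the optimal ratio for such instances is exactly $\frac32$.
\end{theorem}

The lotteries of Theorems~\ref{thm:general} and~\ref{thm:shared} can be sampled with polynomially many arithmetic operations. They use the numerical costs of the agents. Picking sequences fixed in advance cannot match Theorem~\ref{thm:general}.

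\begin{theorem}\label{thm:picking}
For every $\rho<2$, there are entitlements and a number of chores for which no distribution over picking sequences is a $\rho$-lottery for all additive cost functions. For $\rho=2$ such a distribution always exists.
\end{theorem}

For equal entitlements, picking sequences give $\frac85$-lotteries~\cite{FH}, and general algorithms give $\frac43$-lotteries. The latter bound is due to Lin, Wu and Zhou~\cite{LWZ} for the MMS, and Corollary~\ref{cor:equal} gives it for the APS. Hence, in the BoBW setting, arbitrary entitlements are strictly harder than equal ones, both for picking sequences and for general algorithms.

Our last result concerns equal entitlements. Lin, Liu, Tao, Wu and Zhang~\cite[Theorem C.1]{LLTWZ} proved that for every $\varepsilon>0$ and all sufficiently large $n$, some allocation gives every agent cost at most $(1+\varepsilon)MMS_i$. This has no BoBW counterpart.

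\begin{theorem}\label{thm:gap}
For every $n\ge3$, there is an instance with $n$ agents of equal entitlement with the following properties. Some allocation gives every agent cost at most her MMS. In every ex-ante proportional lottery, with positive probability some agent bears at least $1+\frac1{18000}$ times her MMS.
\end{theorem}

\subsection{Related work}

Without ex-ante requirements, the ratio~2 to the APS for chores appears in~\cite{APS,LLW}, and picking sequences improve it to $1.733$~\cite{FH}. For equal entitlements, the ratio $\frac{13}{11}$ to the MMS is attainable for every $n$~\cite{HS}.

BoBW results for envy-based notions were obtained by Aziz, Freeman, Shah and Vaish~\cite{AFSV}, and for shares by Babaioff, Ezra and Feige~\cite{BoBW}. For chores with equal entitlements, ex-ante proportionality was combined with the ex-post MMS ratios $\frac53$~\cite{ALW,BoBW}, $\frac85$~\cite{FH} and $\frac43$~\cite{LWZ}. For goods with unequal entitlements, Ezra and Garbuz~\cite{EG} give BoBW guarantees when entitlements are small, and Babaioff and Feige~\cite{BF} give an impossibility result for a different share. We know of no earlier BoBW ratio below~2 for chores with arbitrary entitlements.

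Closest to the proof of Theorem~\ref{thm:general} is the work of Lin, Tao, Wu and Zhang~\cite{LTWZ}, who obtain a truthful-in-expectation mechanism with ex-post MMS ratio $1.97$ for equal entitlements. We use their observation that rounding the uniform fractional allocation is bad only for agents with few very costly chores, and that such an agent can be helped by giving her either none of these chores or more of them. Their lottery gives each chore to each agent with probability equal to her entitlement. The proof of Theorem~\ref{thm:picking} shows that with unequal entitlements, lotteries with this property cannot beat the ratio~2.

\subsection{Overview of our proof techniques}

\subsubsection{Identically ordered instances}

An instance is \emph{identically ordered} (IDO) if $c_i(e_1)\ge\cdots\ge c_i(e_m)$ for every $i$. By a standard reduction~\cite{BL,FH}, it suffices to prove upper bounds for IDO instances. Sort the costs of each agent, which changes none of her shares. Given an allocation of the sorted instance, let the owners of $e_m,e_{m-1},\ldots,e_1$ pick in this order in the original instance. The owner of $e_j$ chooses among $j$ chores, and so pays at most her $j$th largest cost. Applied to every outcome, this preserves both the ex-ante and the ex-post guarantees.

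\subsubsection{Normalizing the costs}

Put $\tau_i=1/b_i$, and let chores of index larger than $m$ have cost~0. We use a variant of the chore share of~\cite{FH}:
$$s_i=\max\big\{P_i,\ c_i(e_1),\ 2c_i(e_{\lfloor\tau_i\rfloor+1}),\ 3c_i(e_{\lfloor2\tau_i\rfloor+1})\big\}.$$
We have $s_i\le APS_i$. For the first term, use prices proportional to costs. For the others, price the first $\lfloor k\tau_i\rfloor+1$ chores equally, for $k=0,1,2$, so that the agent must take at least $k+1$ of them.

If $s_i=0$, agent $i$ takes everything at no cost. Otherwise we scale $c_i$ so that $s_i=1$. Then
\begin{equation}\label{eq:norm}
P_i\le1,\qquad c_i(e_j)\le1,\qquad c_i(e_j)\le\tfrac12\ \text{ for } j>\tau_i,\qquad c_i(e_j)\le\tfrac13\ \text{ for } j>2\tau_i .
\end{equation}

\subsubsection{Rounding fractional allocations}

A fractional allocation $x$ gives agent $i$ a fraction $x_{ij}$ of $e_j$, where $\sum_i x_{ij}=1$. The \emph{mass} of a set of chores in $x_i$ is the sum of its fractions. The \emph{uniform} allocation has $x_{ij}=b_i$.

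We use the rounding of Shmoys and Tardos~\cite{ST}. Cut each $x_i$, in the order of the chores, into consecutive \emph{slots} of mass~1, the last of which may be lighter. This is a fractional matching of chores to slots, and hence a convex combination of matchings that cover all chores. We obtain a lottery in which $i$ receives $e_j$ with probability $x_{ij}$, and receives at most one chore from each of her slots.

Let $y$ and $z$ be the largest costs of a chore in the first and second slots of agent $i$, with value~0 for a missing slot. Let $a$ be the fractional cost of her first slot. Every chore in a slot costs at most the fractional cost of the preceding slot. Therefore $z\le a$, and in every outcome
\begin{equation}\label{eq:round}
c_i(A_i)\ \le\ y+z+c_i(x_i)-a\ \le\ c_i(x_i)+y .
\end{equation}
For the uniform allocation this gives a 2-lottery. The next lemma lists three ways of doing better.

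\begin{lemma}\label{lem:safe}
Suppose that $c_i(x_i)\le1$. In every outcome, the cost of agent $i$ is at most
\begin{enumerate}
\item[(a)] $1+c_i(x_i)$;
\item[(b)] $1+y$;
\item[(c)] $2-\mu(\beta-\gamma)$, for any $0\le\gamma<\beta\le1$ and $0\le\mu\le1$ such that the chores costing more than $\gamma$ have mass at most~1 in $x_i$, and those costing more than $\beta$ have mass at least $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from~\eqref{eq:round}. For (c), if there is at most one slot then the cost is at most~1. Otherwise $z\le\gamma$ and $a\ge\mu\beta+(1-\mu)z$. Hence $a-z\ge\mu(\beta-\gamma)$, and~\eqref{eq:round} applies.
\end{proof}

\subsubsection{The upper bounds}

For Theorem~\ref{thm:general} we start from the uniform allocation and let agents trade fractions of chores. No trade increases the fractional cost of either side, so proportionality is preserved. At the end, every agent meets one of the conditions of Lemma~\ref{lem:safe}.

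The main obstacle is posed by \emph{rigid} agents, whose first slot is almost filled with costly chores. An arbitrarily small increase in the mass of these chores may give such an agent two of them. If rigid agents hold less than half of the entitlement, we leave them out of all trades. Otherwise we exploit the fact that little of their cost lies outside their first slot, which makes them good trading partners for the agents who need help.

For Theorem~\ref{thm:shared} we round in two stages. We first merge all agents of the same entitlement and round the uniform allocation, which costs each class at most one extra chore. We then spread this error within the class.

\subsection{Discussion and open problems}

We do not determine the optimal ratio for all entitlement vectors. It lies between $\frac32$ and $1.999$, and we conjecture that it is $\frac32$. By Theorem~\ref{thm:shared}, a counterexample must contain an entitlement held by at most five agents. Our separations between equal and arbitrary entitlements rely on the ex-ante requirement. They do not settle the corresponding question of~\cite{FH} about ex-post guarantees alone. For equal entitlements and large $n$, the optimal BoBW ratio to the MMS lies between the constant of Theorem~\ref{thm:gap} and $\frac43$.

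\section{Lotteries for arbitrary entitlements}

In this section we prove Theorem~\ref{thm:general}. The instance is IDO and satisfies~\eqref{eq:norm}. Set
$$\varepsilon=\tfrac1{1000},\qquad \alpha=\tfrac1{140}.$$
A fractional bundle $x_i$ is \emph{safe} if $c_i(x_i)\le P_i$ and rounding it always gives cost at most $2-\varepsilon$. It suffices to find a fractional allocation in which all bundles are safe.

A chore is \emph{large} for agent $i$ if it costs her more than $0.85$, and \emph{huge} if it costs her more than $0.99$. Let $\ell_i$ and $h_i$ be the numbers of her large and huge chores.

\begin{definition}
Agent $i$ is \emph{rigid} if $b_i\ell_i\ge0.9$. She is \emph{hard} if $P_i>1-\varepsilon$ and $0<b_ih_i<2\alpha$.
\end{definition}

The uniform bundle of an agent who is not hard is safe. If $P_i\le1-\varepsilon$ this follows from Lemma~\ref{lem:safe}(a), and if $h_i=0$ from part~(b). If $b_ih_i\ge2\alpha$, it follows from part~(c) with $\gamma=\frac12$, $\beta=0.99$ and $\mu=2\alpha$. The uniform bundle of a rigid agent is also safe, by part~(c) with $\gamma=\frac12$, $\beta=0.85$ and $\mu=0.9$.

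\subsection{When rigid agents hold at least half of the entitlement}

\begin{lemma}\label{lem:rigid}
If the rigid agents have total entitlement at least $\frac12$, then there is a fractional allocation in which all bundles are safe.
\end{lemma}

\begin{proof}
Identify $e_j$ with the interval $(j-1,j]$, and write $c_i(t)=c_i(e_{\lceil t\rceil})$. We describe bundles by densities on $(0,\infty)$, and discard the costless part beyond $m$ at the end. Initially agent $i$ has density $b_i$ everywhere, and her first slot costs $a_i=b_i\int_0^{\tau_i}c_i$. A rigid agent has $a_i\ge0.9\cdot0.85=0.765$. Since $P_i\le1$, she satisfies
\begin{equation}\label{eq:rigid}
\int_0^{\tau_i}c_i\ge0.765\,\tau_i,\qquad \int_{\tau_i}^{\infty}c_i\le0.235\,\tau_i .
\end{equation}

If $a_i\ge\frac12+\varepsilon$, the uniform bundle is safe by~\eqref{eq:round}, because $z\le\frac12$. Let $U$ be the set of hard agents with $a_u<\frac12+\varepsilon$. No member of $U$ is rigid. Agents who are neither rigid nor in $U$ keep their uniform bundles, which are safe.

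Let $T$ be a median of the values $\tau_i$ of the rigid agents, weighted by entitlement. Let $R^+$ and $R^-$ be the sets of rigid agents with $\tau_i\ge T$ and $\tau_i\le T$, respectively. Each has total entitlement at least $\frac14$. For $i\in R^\pm$, let $\sigma_i^\pm=b_i/\sum_{j\in R^\pm}b_j$, so that $\sigma_i^\pm\le4b_i$. Every $u\in U$ makes one of two trades.

\medskip\noindent\textbf{First trade, for $\tau_u\le0.7\,T$.}
Let $\eta=b_uh_u$ and $J=(h_u,\,0.9T]$. As $h_u<\tau_u/70\le0.01T$, the length of $J$ is at least $0.89T$. Agent $u$ gives each $i\in R^+$ a $\sigma_i^+$ fraction of her holding in $(0,h_u]$. In return she takes from $i$ a mass of $\sigma_i^+\eta/0.85$, spread uniformly over $J$.

All of $J$ is large for $i$, so the cost of $i$ does not increase. Neither does her mass in $(0,\tau_i]$.

For $u$, the average cost over $J$ is at most $\tau_u/(0.89T)\le0.7/0.89$. She therefore takes cost less than $0.93\eta$, and gives away at least $0.99\eta$. She is left with no huge chore, so her bundle is safe by Lemma~\ref{lem:safe}(b).

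Using $1/T\le0.7b_u$, the density that $i$ loses is at most
$$4b_i\cdot\frac{1}{70}\cdot\frac{0.7\,b_u}{0.85\cdot0.89}\ <\ \frac{b_ib_u}{18}.$$

\medskip\noindent\textbf{Second trade, for $\tau_u>0.7\,T$.}
Agent $u$ gives each $i\in R^-$ density $\sigma_i^-b_u/40$ on $(T,\infty)$. In return she takes from $i$ density $\sigma_i^-b_u/120$ on $(0,\tau_i]$.

By~\eqref{eq:rigid} and $0.235<0.765/3$, the cost of $i$ does not increase. Neither does her mass in $(0,\tau_i]$. The density that she loses is at most $b_ib_u/30$.

Let $W=b_u\int_0^Tc_u$. Since $c_u\le\frac12$ beyond $\tau_u$, and $T<\frac{10}7\tau_u$, we have $W\le a_u+\frac3{14}<0.716$. The cost of $u$ drops by at least
$$\frac1{40}\Big(P_u-W-\frac W3\Big)\ >\ \frac{0.999-0.716-0.239}{40}\ >\ \varepsilon .$$
Her bundle is safe by Lemma~\ref{lem:safe}(a).

\medskip
Summing over $u\in U$, every rigid agent $i$ retains density at least $\frac{17}{18}b_i$ everywhere. So all trades can be carried out together, and her large chores retain mass at least $0.85$. Her chores of cost more than $\frac12$ lie in $(0,\tau_i]$, where her mass is still at most~1. Her bundle is safe by Lemma~\ref{lem:safe}(c) with $\gamma=\frac12$ and $\beta=\mu=0.85$.
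\end{proof}

\subsection{When rigid agents hold less than half of the entitlement}

Here the rigid agents keep their uniform bundles. In the rest of this subsection, ``agent'' means an agent who is not rigid.

The agents trade in rounds $t=1,\ldots,m$. At the start of round $t$, the fractions of $e_1,\ldots,e_{t-1}$ are final, and agent $i$ holds the same fraction $\theta_i$ of each of $e_t,\ldots,e_m$. We call $\theta_i$ her \emph{rate}. Initially $\theta_i=b_i$. The sum of the rates never changes, and it exceeds $\frac12$.

The \emph{price} of agent $i$ in round $t$ is
$$d_i=\frac{c_i(e_t)}{c_i(\{e_{t+1},\ldots,e_m\})},$$
and is infinite if the denominator is~0. Agent $j$ may \emph{buy} an amount $\mu$ of $e_t$ from agent $i$ if $d_j$ is finite and $d_j\le d_i$. In this sale, a fraction $\mu$ of $e_t$ passes from $i$ to $j$, and a fraction $\mu d_j$ of every later chore passes from $j$ to $i$. The cost of $j$ is unchanged, and the cost of $i$ does not increase. (Directing chores to agents of low normalized cost is also the idea of the bid-and-take algorithm of~\cite{LLW}.)

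Some hard agents will be declared \emph{settled}. A hard agent $i$ is \emph{exposed} in round $t$ if $t\le h_i$ and she was not settled in an earlier round. Nothing happens in a round without exposed agents. Otherwise, let $E$ be the total rate of the exposed agents, and proceed as follows.

\begin{enumerate}
\item Suppose that $E\ge\alpha$. Repeat the following step as long as the unsettled exposed agents hold some of $e_t$. The one of lowest price buys from the others until she holds at least $\alpha$. If the others then hold less than $\alpha$ in total, she buys that remainder too. She becomes settled.

Each repetition starts with at least $\alpha$ available, so the step is well defined.

\item Suppose that $E<\alpha$. Let $u$ be an exposed agent of lowest price. Among the agents who are not exposed, let $H$ consist of those with $d_i\ge d_u$, and let $L$ consist of the rest.
\begin{enumerate}
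\item If the total rate of $H$ is at least that of $L$, then $u$ buys all that the other exposed agents hold. She buys a further $\alpha-E$ from the members of $H$, in proportion to their rates, and becomes settled.
\item Otherwise, the members of $L$ buy all that the exposed agents hold, in proportion to their rates.
\end{enumerate}
\end{enumerate}

Two properties are immediate. First, an exposed agent either ends the round with none of $e_t$, or becomes settled. In the latter case she holds at least $\alpha$ of $e_t$, and has bought less than $2\alpha$. Second, the group $H$ or $L$ that trades in step~2 has total rate at least $\frac12(\frac12-\alpha)$. Hence an agent who is not exposed buys or sells an amount of at most $0.03\,\theta_i$ in a round.

\begin{lemma}\label{lem:rates}
All rates remain positive, and $\theta_i\le1.05\,b_i$ throughout. In the final allocation, the large chores of every agent have mass at most~1.
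\end{lemma}

\begin{proof}
If $u$ is exposed in round $t$, the chores after $e_t$ cost her at least
$$P_u\tau_u-h_u>(1-\varepsilon-2\alpha)\tau_u>0.98\,\tau_u.$$
Thus $d_u\le1.03\,b_u$. Moreover, $b_u<2\alpha$ because $h_u\ge1$. Every buyer is exposed or has a lower price than an exposed agent, so every sale takes place at a price below $0.015$.

A rate decreases only through buying. An exposed agent buys only in the round in which she becomes settled. Her rate is then at least $b_u$, and it drops by less than $2\alpha\cdot1.03\,b_u<b_u$. Any other buyer loses at most a fraction $0.03\cdot0.015$ of her rate. So rates remain positive.

A rate increases only through selling. Agent $i$ is exposed in at most $h_i$ rounds, and in each of them her rate grows by a factor of at most $1+1.03\,b_i$. When she is not exposed, she sells only in step~2(a). Her rate then grows by a factor of at most $1+0.03\cdot1.03\,b_u$, where $u$ is the agent who becomes settled. Each agent becomes settled at most once, and the entitlements sum to~1. Therefore
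$$\theta_i\le b_i\exp(1.03\cdot2\alpha+0.03\cdot1.03)<1.05\,b_i .$$

Apart from the amount bought when becoming settled, agent $i$ thus ends with at most $1.03\cdot1.05\,b_i<1.09\,b_i$ of each chore. She is not rigid, so her large chores have mass less than $1.09\cdot0.9+2\alpha<1$.
\end{proof}

\begin{lemma}\label{lem:nonrigid}
In the final allocation, all bundles are safe.
\end{lemma}

\begin{proof}
No sale increases a cost, so $c_i(x_i)\le P_i$. If $P_i\le1-\varepsilon$, Lemma~\ref{lem:safe}(a) applies. If $h_i=0$, or if $i$ is hard and never becomes settled, then she holds no huge chore and Lemma~\ref{lem:safe}(b) applies.

We claim that every other agent holds huge chores of mass at least $\alpha$. This is clear for a settled agent. The remaining agents have $b_ih_i\ge2\alpha$ and are never exposed. Fix such an agent, and let $D$ be the fractional cost of the huge chores that she holds. Its initial value is $D_0\ge0.99\cdot2\alpha$. Rounds $t>h_i$ do not affect $D$.

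Consider a round $t\le h_i$. Buying does not decrease $D$, since she receives a huge chore and gives away the same total cost. When selling, she gives away at most $0.03\,\theta_i$ of $e_t$ and keeps at least $0.97\,\theta_i$. So $D$ drops by at most $\frac3{97}$ times the cost of her final fraction of $e_t$. Summing over the rounds, the final value $D_1$ satisfies $D_1\ge D_0-\frac3{97}D_1$. Hence $D_1\ge0.97D_0>\alpha$. As costs are at most~1, the claim follows.

By the claim and Lemma~\ref{lem:rates}, we may apply Lemma~\ref{lem:safe}(c) with $\gamma=0.85$, $\beta=0.99$ and $\mu=\alpha$. It bounds the cost by $2-\frac{0.14}{140}=2-\varepsilon$.
\end{proof}

We can now prove Theorem~\ref{thm:general}.

\begin{proof}
By Lemma~\ref{lem:rigid} or Lemma~\ref{lem:nonrigid}, there is a fractional allocation in which all bundles are safe. Round it. Agent $i$ has expected cost at most $P_i$, and in every outcome she has cost at most $1.999\,s_i\le1.999\,APS_i$.
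\end{proof}

\section{Lotteries for shared entitlements}

\subsection{Dividing chores within a class}

The next lemma starts each bundle with one of the pairs that form the \emph{ridge} of~\cite{FH}, and completes it by a moving knife.

\begin{lemma}\label{lem:class}
Let $k$ agents order the chores $S=\{f_1,f_2,\ldots\}$ identically, from most to least costly. There is a lottery over allocations of $S$ in which every agent $i$ has expected cost at most $c_i(S)/k$, and in every outcome has cost at most
$$\max\Big\{\max_{1\le j\le k}\big(c_i(f_j)+c_i(f_{2k+1-j})\big),\ \ \frac{c_i(S)}k+c_i(f_{2k+1})\Big\}.$$
\end{lemma}

\begin{proof}
Pad $S$ with chores of cost~0 if necessary. Call the $k$ sets $\{f_j,f_{2k+1-j}\}$ \emph{pairs}, and call $F=\{f_{2k+1},f_{2k+2},\ldots\}$ the \emph{tail}. We first treat the tail as divisible, and serve the agents one at a time.

Suppose that $r$ agents, $r$ pairs and a fraction $\phi$ of the tail remain. Let $\pi_i$ be the cost to $i$ of all that remains, divided by $r$. Take any remaining pair $Q$. Agent $i$ \emph{accepts} $\theta\in[0,\phi]$ if $c_i(Q)+\theta c_i(F)\le\pi_i$.
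\begin{itemize}
\item If no remaining agent accepts~0, give $Q$ alone to a uniformly random remaining agent.
\item Otherwise, let $\theta$ be the largest value that some remaining agent accepts. Give $Q$ and a fraction $\theta$ of the tail to a uniformly random agent among those who accept $\theta$.
\end{itemize}
The last agent accepts $\phi$, so everything is allocated.

We show by induction on $r$ that the expected cost of $i$ from this point on is at most $\pi_i$. This is clear for $r=1$. For $r>1$, suppose that the bundle handed out costs her $g$, and that she receives it with probability $p$. By induction, her expected cost is at most
$$pg+(1-p)\frac{r\pi_i-g}{r-1}\ =\ \pi_i+\frac{(rp-1)(g-\pi_i)}{r-1}.$$
In the first case $p=\frac1r$. In the second case, either $g\le\pi_i$ and $p\ge\frac1r$, or $g>\pi_i$ and $p=0$. The last term is therefore never positive.

If some of the tail remains after a step, then the bundle handed out cost every remaining agent at least $\pi_i$. In the first case this holds by definition, and in the second by maximality of $\theta$. So no $\pi_i$ increases as long as some of the tail remains. Consequently, an agent who receives a positive fraction of the tail has fractional cost at most $c_i(S)/k$, and any other agent receives just a pair.

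Finally, round the fractional allocation of the tail. This preserves expected costs. By~\eqref{eq:round}, it adds at most $c_i(f_{2k+1})$ to the cost of an agent who holds part of the tail.
\end{proof}

We can now prove the upper bound of Theorem~\ref{thm:shared}.

\begin{proof}
Merge all agents of the same entitlement into one agent, whose entitlement is their sum. Round the uniform allocation of the merged instance. The slots depend only on the common order of the chores, so~\eqref{eq:round} holds for the cost function of every member of a class.

Consider a class of $k'\ge k$ agents, each of entitlement $1/\tau$. Let $S=\{f_1,f_2,\ldots\}$ be the set that it receives, in the common order, and let $i$ be a member. Then $\mathbb{E}[c_i(S)]=k'P_i$, and $c_i(S)\le k'+1$ by~\eqref{eq:round}.

The class receives at most one chore from each slot, so the index of $f_j$ in $\items$ is larger than $(j-1)\tau/k'$. By~\eqref{eq:norm}, $c_i(f_{k'+1})\le\frac12$ and $c_i(f_{2k'+1})\le\frac13$. Divide $S$ by Lemma~\ref{lem:class}. Agent $i$ has expected cost at most $P_i$, and her cost never exceeds $\max\{1+\frac12,\ 1+\frac1{k'}+\frac13\}$.
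\end{proof}

With a single class, the first rounding is unnecessary. This gives the APS version of the $\frac43$ bound of~\cite{LWZ}.

\begin{corollary}\label{cor:equal}
Every instance with equal entitlements has a $\frac43$-lottery.
\end{corollary}

\begin{proof}
Scale so that $APS_i=1$. Then~\eqref{eq:norm} still holds. Apply Lemma~\ref{lem:class} with $S=\items$. The second term in its bound is at most $\frac43$. So is the cost of the pair $\{e_j,e_{2n+1-j}\}$ if $c_i(e_{2n+1-j})\le\frac13$.

Otherwise, price each of the first $j$ chores at $\frac2{2n+1}$, and each of the next $2n+1-2j$ chores at $\frac1{2n+1}$. Some bundle of cost at most~1 has price at least $\frac1n$. It cannot contain three priced chores, so it contains two, one of which is among the first $j$. Hence $c_i(e_j)+c_i(e_{2n+1-j})\le1$.
\end{proof}

\subsection{A lower bound}

We prove Theorem~\ref{thm:lower}. Taking $N=K=k$ then also completes the proof of Theorem~\ref{thm:shared}.

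\begin{proof}
There are $2N$ chores. Each of $N$ \emph{major} agents has entitlement $\frac2{2N+1}$. For these agents, $e_1$ costs~2 and every other chore costs~1. Each of $K$ \emph{minor} agents has entitlement $\frac1{K(2N+1)}$. For these agents, every chore costs~1.

Consider the bundle that is $\{e_1\}$ with probability $\frac2{2N+1}$, and otherwise is a uniformly random pair of the other $2N-1$ chores. It contains each chore with probability $\frac2{2N+1}$. Hence a major agent has APS at most~2.

In an ex-ante proportional lottery, the expected number of chores given to minor agents is at most $\frac{2N}{2N+1}<1$. So with positive probability they receive nothing. The $N$ major agents then share a total cost of $2N+1$, and one of them bears at least~3.

For the last assertion, give $e_1$ to one major agent, two chores to each other major agent, and the remaining chore to a minor agent. Nobody bears more than the cost of her worst chore, which is at most her APS.
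\end{proof}

\section{Lotteries over picking sequences}

We prove Theorem~\ref{thm:picking}. The instance is similar to one used in~\cite{FH} to study ex-post envy.

\begin{proof}
Rounding the uniform allocation does not use the costs. Together with the reduction to IDO instances, it gives the distribution required for $\rho=2$.

Fix $\rho<2$, and choose an integer $k\ge2$ with $\frac{2k}{k+1}>\rho$. There are $m=k^2$ chores. Agent~1 has entitlement $\frac1k$, and each of $m-k$ other agents has entitlement $\frac1m$. Suppose that some distribution over picking sequences is a $\rho$-lottery for all costs. We test it on three instances. In each of them, all agents have the same cost function.

First let every chore cost~1. An agent of entitlement $\frac1m$ has APS~1, so she never picks twice. Hence agent~1 picks at least $k$ times in every sequence of the support.

Next let $e_1$ cost~1 and all other chores cost~0. The last picker receives $e_1$, so each agent $i$ is last with probability at most $b_i$. These probabilities sum to~1, so agent~1 is last with probability exactly $\frac1k$.

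Finally let $e_1$ cost $k+1$ and all other chores cost~1. Consider the bundle that is $\{e_1\}$ with probability $\frac1k$, and otherwise is a uniformly random set of $k+1$ other chores. It contains each chore with probability $\frac1k$, so $APS_1\le k+1$. When agent~1 is last, she bears at least $(k+1)+(k-1)=2k$. This contradicts the choice of $k$.
\end{proof}

\section{The cost of ex-ante proportionality for equal entitlements}

We prove Theorem~\ref{thm:gap}. As in the examples of~\cite{KPW,FST}, the chores form a matrix in which only rows and columns are balanced. Here the balanced bundles remain the same when each entry has many copies.

Write $n=3k+d$ with $d\in\{0,1,2\}$. Take $k$ copies of a chore of \emph{weight} $600+E_{ij}$ for each entry of
$$E=\begin{pmatrix}1&4&-5\\16&64&-80\\-17&-68&85\end{pmatrix},$$
and $d$ \emph{whole} chores of weight $1800$. The total weight is $1800n$. A \emph{row} is a bundle consisting of one copy of each entry in a row of $E$, and a \emph{column} is defined similarly.

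\begin{lemma}\label{lem:rows}
The bundles of weight exactly $1800$ are the rows, the columns, and the single whole chores.
\end{lemma}

\begin{proof}
All these bundles have weight $1800$. Conversely, a bundle of this weight without a whole chore has exactly three chores, since their weights lie between $520$ and $685$. Let $N_{ij}$ be its number of copies of entry $(i,j)$, and put $D_{ij}=N_{ij}-N_{i3}-N_{3j}+N_{33}$. Then
$$0=\sum_{i,j}N_{ij}E_{ij}=D_{11}+4D_{12}+16D_{21}+64D_{22}.$$
Each $D_{ij}$ is an integer of absolute value at most~3, so all of them vanish. Hence $N_{ij}=p_i+q_j$ for some integers $p_i,q_j$. Shifting them so that $\min_ip_i=0$ makes all of them nonnegative. As $3(\sum_ip_i+\sum_jq_j)=3$, exactly one of them is~1 and the others are~0.
\end{proof}

We can now prove Theorem~\ref{thm:gap}.

\begin{proof}
Let $\eta=\frac1{10}$. Costs equal weights, with the following changes.
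\begin{itemize}
\item For each of $n-1$ \emph{ordinary} agents, add $(\eta,\eta,-3\eta)$ to the entries of the first row, and subtract $\eta$ from each whole chore.
\item For one \emph{special} agent, add $(-2\eta,\eta,\eta)$ to the entries of the first column.
\end{itemize}
The costs of the rows and columns, minus $1800$, are as follows.
$$\begin{array}{l|ccc|ccc}
&\multicolumn{3}{c|}{\text{rows}}&\multicolumn{3}{c}{\text{columns}}\\\hline
\text{ordinary}&-\eta&0&0&\eta&\eta&-3\eta\\
\text{special}&-2\eta&\eta&\eta&0&0&0
\end{array}$$

Consider a partition into $n$ bundles, each of which costs some agent less than $1800+\eta$. Each bundle has at most three chores, and hence weight less than $1800+\eta+9\eta=1801$. So every bundle has weight exactly $1800$, and Lemma~\ref{lem:rows} applies. If row $i$ is used $p_i$ times and column $j$ is used $q_j$ times, then $p_i+q_j=k$ for all $i,j$. Thus the partition uses all three rows or all three columns, and $q_1=q_2=q_3$.

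By the table, it follows that every agent has MMS exactly $1800$. An MMS allocation exists: partition the chores into rows and whole chores, and give the special agent a copy of the first row.

Now take any allocation in which every agent bears less than $1800+\eta=(1+\frac1{18000})\cdot1800$. No ordinary agent receives the first or second column, so $q_1+q_2\le1$. Hence no columns are used. The special agent must then receive the first row or a whole chore.

Let $c$ be the cost function of the ordinary agents. Under $c$, the bundle of the special agent costs
$$1800-\eta\ <\ 1800-\frac{k+d}{n}\,\eta\ =\ \frac{c(\items)}n .$$
So in every such allocation, the ordinary agents together bear more than the sum of their proportional shares. No lottery over such allocations is ex-ante proportional.
\end{proof}

\end{document}
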